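\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}\newcommand{\ZZ}{\mathbb Z}\newcommand{\RR}{\mathbb R}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
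\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\sD}{\mathscr D}\newcommand{\sE}{\mathscr E}\newcommand{\sO}{\mathscr O}
\newcommand{\fa}{\mathfrak a}\newcommand{\fX}{\mathfrak X}\newcommand{\fV}{\mathfrak V}
\newcommand{\bp}{\mathbf p}\newcommand{\bs}{\mathbf s}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Tot}{Tot}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sg}{Sg}\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\title{Categorical Pl\"ucker Formula for Systems of Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The categorical Pl\"ucker formula of Jiang, Leung and Xie compares the two ways of applying homological projective duality to one bilinear equation on a product of two varieties. We prove such a formula for any number of varieties and any system of multihomogeneous equations. All partial duals of the system contain one and the same primitive category. The remaining components come from proper subsystems, and we compute their multiplicities. No transversality is required. The Lefschetz decompositions need not be rectangular, but we assume that their left and right components agree. As an application, we compare the variety of planes meeting several given varieties with a variety of planes meeting their duals.
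\end{abstract}

\maketitle

\section{Introduction}

Kuznetsov's homological projective duality \cite{Kuz07}, or HP-duality, starts from a smooth projective variety $X\to\PP V$ with a Lefschetz decomposition
$$D(X)=\tw{\cA_0,\cA_1(1),\ldots,\cA_{m-1}(m-1)},\qquad \cA_0\supset\cdots\supset\cA_{m-1}.$$
It produces a dual $Y\to\PP V^*$, and compares linear sections of $X$ with those of $Y$. Their difference is made of the categories $\fa_\ell=\cA_{\ell-1}\cap\cA_\ell^\perp$. Since $\fa_\ell$ occurs $\ell$ times in $D(X)$, we call it the \emph{piece of length $\ell$}.

Jiang, Leung and Xie \cite{JLX} replaced the linear spaces by a second HP-dual pair $S\to\PP V^*$, $T\to\PP V$. They proved that the derived categories of
$$X_T=X\times_{\PP V}T\qquad\text{and}\qquad Y_S=Y\times_{\PP V^*}S$$
have a common primitive part, whose complements are built from products of pieces of $X$ and $S$. Kuznetsov and Perry \cite{KP} removed the transversality assumption and allowed noncommutative varieties. Using categorical joins, they also treated the fiber product of several varieties over one projective space.

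Both $X_T$ and $Y_S$ come from the single equation $\tw{x,s}=0$ on $X\times S$. Read as a family of hyperplane sections of $S$, it gives $X_T$. Read as a family of hyperplane sections of $X$, it gives $Y_S$.

\medskip\noindent\textbf{Question.} Is there a Pl\"ucker formula for an arbitrary system of equations on an arbitrary product $X_1\times\cdots\times X_r$?

\medskip
Suppose for the moment that the equations $F_e$ have degree at most one in each variable $x_v\in X_v$. Let $J\subset[r]=\{1,\dots,r\}$ be a set of variables, no two of which occur in the same equation. For $v\in J$, the equations containing $x_v$ define a family of linear sections of $X_v$, and we replace it by the orthogonal family of linear sections of the dual $Y_v$. The result is the \emph{partial dual} $\sD_J$ (Def.~\ref{def:dual}). In the absence of base points it is the derived category of a fiber product (Prop.~\ref{prop:bc}). Higher degrees are treated with the duals of Veronese embeddings.

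We call a Lefschetz decomposition \emph{balanced} if the same subcategories also give $D(X)=\tw{\cA_{m-1}(1-m),\ldots,\cA_1(-1),\cA_0}$. This holds for all rectangular decompositions, and for the standard decompositions of quadrics and of $\Gr(2,n)$.

\begin{mainthm}[Thm.~\ref{thm:main}]
Let $X_1,\dots,X_r$ have balanced Lefschetz decompositions with pieces $\fa^v_\ell$, and consider any system of multihomogeneous equations on their product. There are categories $\sE_U$ for $U\subset[r]$, each depending only on the subsystem in the variables $U$, with the following property. Every partial dual has a semiorthogonal decomposition
$$\sD_J=\tw{\text{\rm lower terms},\ \sE_{[r]}}.$$
The lower terms are the categories
$$\sE_{[r]\setminus R}\otimes\bigotimes_{v\in R}\fa^v_{\ell_v},\qquad \emptyset\ne R\subset[r],\quad \ell\in\ZZ_{>0}^R,$$
repeated $n_J(R,\ell)$ times. The integers $n_J(R,\ell)$ are computed from the degrees of the equations by the recursion \eqref{eq:rec}.
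\end{mainthm}

The theorem has two parts.
\begin{enumerate}[leftmargin=*]
\item \emph{Decomposition.} For $J=\emptyset$ it decomposes the derived category of any such zero locus in $\prod X_v$ into primitive parts of subsystems.
\item \emph{Comparison.} The same $\sE_{[r]}$ serves for every $J$. One factor and linear equations give the comparison of linear sections in \cite{Kuz07}. Two factors and one perfect pairing give the formula of \cite{JLX}, with the same ambient pieces.
\end{enumerate}
The new cases include a multilinear form in $r\ge3$ variables, all $r$ of whose partial duals share a component. They also include systems of pairings whose graph has cycles. For example, the lines meeting $X_1,X_2,T_1,T_2$ and the lines meeting $Y_1,Y_2,S_1,S_2$ have a common primitive part (\S\ref{sec:planes}).

One would like to drop the word `balanced'. In the situations of \cite{JLX,KP} it is known to be unnecessary. We have not been able to remove it in general, so for unbalanced decompositions our theorem does not recover theirs. The most familiar unbalanced decompositions, those of Veronese embeddings, are covered through equations of higher degree. For these the common part that we obtain can be strictly larger than the known one (Ex.~\ref{ex:22}).

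\medskip\noindent\textbf{Strategy of proof.}
\begin{enumerate}[leftmargin=*]
\item \textbf{Cones.} We form a torus-equivariant category $\cW$ from categorical resolutions of the cones over the $X_v$, together with one coordinate for each equation.
\item \textbf{Phases.} We define quotients $\cM(\theta)$ of $\cW$ for $\theta\in\RR^r$. They behave like GIT quotients for a moment map that takes the value $\ell$ on the piece of length $\ell$. The partial duals come from points $\theta$ far from the origin.
\item \textbf{Wall-crossing.} Whenever $\theta$ moves across a wall towards the origin, the new phase is a semiorthogonal component of the old one. The primitive part comes from the phase next to the origin.
\end{enumerate}
The main point is the second step. In ordinary variation of GIT all pieces lie over the vertex of the cone. They meet a wall simultaneously, and long and short pieces contribute on opposite sides of it, so common components for successive walls cannot be composed. Separating the pieces by length removes this difficulty.

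\medskip\noindent\textbf{Related works.}
The closest results are \cite{JLX,KP}; see also \cite{JL} on joins and intersections, and \cite{Per} on left and right Lefschetz components. The resolution of the cone is Kuznetsov's \cite{Kuz08}. The approach to HP-duality through Landau--Ginzburg models is that of \cite{BDF} and Rennemo \cite{Ren}. Our wall-crossing is modeled on the window theorems of \cite{Seg,HL,BFK}, and its last step is Orlov's argument \cite{Orl}. When all $X_v$ are projective spaces, the procedure becomes the toric algorithm of \cite{BFK}, whose multiplicities Kite and Segal \cite{KS} proved independent of choices. Rank counts related to \eqref{eq:rec} appear in the toric setting in \cite{HK,HZ}.

\medskip\noindent\textbf{Conventions.}
The base field $\Bbbk$ is algebraically closed of characteristic zero, and $D(X)=D^b(\operatorname{coh}X)$. Zero loci, fiber products and functors are derived, and $\Hom$ denotes the complex of morphisms. Categories are small, stable, $\Bbbk$-linear and idempotent complete, as in \cite{Per}. In particular subcategories and images are closed under summands, and Verdier quotients are idempotent completed. In an infinite semiorthogonal decomposition each object has finitely many nonzero components.

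\section{Preliminaries}

\subsection{Verdier quotients}
We use the following standard facts and their duals.

\begin{lemma}\label{lem:quot}
Let $\cN\subset\cC$ be a subcategory.
\begin{enumerate}[leftmargin=*]
\item Let $x,y\in\cC$. Suppose every map $n\to y$ with $n\in\cN$ factors through some $n'\in\cN$ with $\Hom(x,n')=0$. Then $\Hom_\cC(x,y)=\Hom_{\cC/\cN}(x,y)$.
\item If $\cC=\tw{\cC_1,\cC_2}$ and $\cN$ is generated by subcategories $\cN_i\subset\cC_i$, then $\cC/\cN=\tw{\cC_1/\cN_1,\cC_2/\cN_2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_\cN y\in\Ind\cN$ be the filtered colimit of all $n\to y$ with $n\in\cN$. There is a triangle
\begin{equation}\label{eq:quot}
\Hom(x,R_\cN y)\to\Hom_\cC(x,y)\to\Hom_{\cC/\cN}(x,y),
\end{equation}
which gives (1). In (2), $R_\cN y=R_{\cN_1}y$ for $y\in\cC_1$. This gives semiorthogonality and the embedding of $\cC_1/\cN_1$. The embedding of $\cC_2/\cN_2$ is dual.
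\end{proof}

\subsection{Lefschetz decompositions}\label{sec:lef}
Let $X\to\PP V$ be smooth projective, with a Lefschetz decomposition of length $m$ as above. Put $\cA_k=0$ for $k\ge m$. Besides $\fa_\ell$ we use $\fa'_\ell=\cA_{\ell-1}\cap{}^\perp\cA_\ell$. Both are equivalent to $\cA_{\ell-1}/\cA_\ell$.

\begin{definition}
The decomposition is \textbf{balanced} if there is also a semiorthogonal decomposition
\begin{equation}\label{eq:left}
D(X)=\tw{\cA_{m-1}(1-m),\ldots,\cA_1(-1),\cA_0}.
\end{equation}
\end{definition}
In that case
\begin{equation}\label{eq:van}
\Hom(\cA_k(j),\cA_0)=0=\Hom(\cA_0(j),\cA_k)\qquad\text{for }1\le j\le k.
\end{equation}

\begin{example}
A rectangular decomposition is balanced, as one sees by twisting it by $\sO(1-m)$. Next suppose $\omega_X=\sO(-m)$, $\cA_0=\cdots=\cA_{p-1}$ and $\cA_p=\cdots=\cA_{m-1}$. Move the last $m-p$ components to the front by the Serre functor, and twist by $\sO(1-p)$. This gives \eqref{eq:left}. The standard decompositions of quadrics and of $\Gr(2,2n)$ are of this kind.
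\end{example}

Suppose $\cA_0=\cA_{\delta-1}$, which is no condition if $\delta=1$. Grouping the components $\delta$ at a time gives a Lefschetz decomposition with respect to $\sO(\delta)$, with first component
$$\cA_0^{(\delta)}=\tw{\cA_0,\ldots,\cA_0(\delta-1)}.$$
Let $P=\PP(\Sym^\delta V^*)$, and let $\cH_X\subset X\times P$ be the universal hypersurface. The \textbf{HP-dual category in degree $\delta$} consists of the objects of $D(\cH_X)$ whose pushforward lies in $\cA_0^{(\delta)}\boxtimes D(P)$. A smooth projective variety $Y\to P$ is an HP-dual in degree $\delta$ if $D(Y)$ is $P$-linearly equivalent to this category.

\subsection{Kn\"orrer periodicity}
Let $\Theta=[\mathbb A^1/\Gm]$. Write $\tw 1$ for the twist by the character of the coordinate, so that the structure sheaf $\sO_0$ of the origin is the cone of $\sO\tw{-1}\to\sO$. For a $\Perf(\Theta)$-linear category $\cC$, let $\Mod(\cC)$ be the category of $\sO_0$-modules in $\cC$, and put
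$$\Sg(\cC)=\Mod(\cC)/\tw{\sO_0\otimes c\mid c\in\cC}.$$
For a smooth stack over $\Theta$ this is the singularity category of the zero fiber.

A subcategory of $\cC$ is $\Theta$-linear as soon as it is stable under $\tw{\pm1}$, because the twists of $\sO$ generate $\Perf(\Theta)$.

\begin{lemma}\label{lem:sg}
The operation $\Sg$ takes $\Theta$-linear semiorthogonal decompositions to semiorthogonal decompositions. If $\fa$ is smooth and proper, then $\Sg(\fa\otimes\cC)\simeq\fa\otimes\Sg(\cC)$.
\end{lemma}

\begin{proof}
The projection functors of a linear decomposition are linear, so they decompose $\Mod(\cC)$. The subcategory generated by free modules is generated by the free modules on the components, so Lem.~\ref{lem:quot}(2) applies. For smooth and proper $\fa$, the operation $\fa\otimes-=\operatorname{Fun}(\fa^{op},-)$ commutes with both $\Mod$ and quotients.
\end{proof}

Let $s$ be a section of a vector bundle $\cV$ on a smooth quasi-projective variety $M$, with zero locus $i:Z\to M$. It defines a map from $\fV=[\Tot(\cV^\vee)/\Gm]$ to $\Theta$. Let $\pi:\fV\to M$ be the projection. For $\cN\subset D(M)$, the twists of $\pi^*\cN$ generate a subcategory
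$$\fV(\cN)=\tw{\ldots,\cN\tw n,\cN\tw{n+1},\ldots}\subset\Perf(\fV).$$
The \emph{weights} of an object are the $n$ for which its component is nonzero.

\begin{proposition}\label{prop:kn}
There is an equivalence $\Sg(\fV(\cN))\simeq\{G\in D(Z)\mid i_*G\in\cN\}$.
\end{proposition}

\begin{proof}
Let $\Mod^0\subset\Mod(\fV(\cN))$ consist of the modules whose only weight is $0$. We first show that $\Mod^0\simeq\Sg(\fV(\cN))$.

If a module $c$ has top component $c_n$ with $n>0$, the cone of $\sO_0\otimes c_n\to c$ has smaller top weight. If it has bottom component $c_n$ with $n<0$, the fiber of $c\to\sO_0^\vee\otimes c_n=\sO_0\otimes c_n\tw1[-1]$ has larger bottom weight, and no new positive weights. This proves essential surjectivity. The free modules on $\cN\tw n$ with $n>0$ have no maps to $\Mod^0$, nor to the free modules with $n\le0$. The latter receive no maps from $\Mod^0$. So Lem.~\ref{lem:quot}(1) gives full faithfulness.

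It remains to take $\cN=D(M)$ and find an equivalence $D(Z)\simeq\Mod^0$ sending $G$ to a module with underlying object $\pi^*i_*G$. This is clear if $\cV=0$. If $s$ is regular, the theorem of Isik and Shipman \cite{Isi,Shi} says that pullback to $\pi^{-1}Z$ followed by pushforward is an equivalence $D(Z)\to\Sg(\Perf\fV)$. This functor is $M$-linear and lands in $\Mod^0$, as required. For general $s$, apply the regular case to the tautological section over $\Tot(\cV)$. Then pass on both sides to modules over the algebra $s_*\sO_M\in D(\Tot\cV)$. As $s$ is a closed embedding, this gives $D(Z)$ on one side and $\Mod^0$ on the other.
\end{proof}

\section{Main results}

\subsection{Preparations}
For $v\in[r]$ let $X_v\to\PP V_v$ be smooth projective, with a balanced Lefschetz decomposition $(\cA^v_k)$ of length $m_v$. Fix a finite system of equations
$$F_e\in\bigotimes_v\Sym^{d_{ev}}V_v^*,\qquad e\in\Omega,$$
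with nonzero multidegrees $d_e\in\ZZ_{\ge0}^r$. Put $\Omega_v=\{e\mid d_{ev}>0\}$ and $D_v=\sum_e d_{ev}$. The \emph{subsystem} in the variables $U\subset[r]$ consists of the $X_u$ with $u\in U$ and the $F_e$ with $\supp d_e\subset U$.

Call $J\subset[r]$ \textbf{dualizable} if:
\begin{itemize}
\item the sets $\Omega_v$ for $v\in J$ are nonempty and pairwise disjoint;
\item for $v\in J$, the degree $\delta_v=d_{ev}$ is the same for all $e\in\Omega_v$, and $\cA^v_0=\cA^v_{\delta_v-1}$.
\end{itemize}
Let $B_J$ be the fiber product over $\prod_{u\notin J}X_u$ of the bundles $\PP\big(\bigoplus_{e\in\Omega_v}\sO(-d_e|_{[r]\setminus J})\big)$ for $v\in J$. Denote their homogeneous coordinates by $z_e$. A point of $B_J$ determines, up to scale, forms
$$\varphi_v=\sum_{e\in\Omega_v}z_eF_e\big((x_u)_{u\notin J},-\big)\in\Sym^{\delta_v}V_v^*.$$
Let $B^0_J\subset B_J$ be the zero locus of the equations that involve no variable of $J$. Let $\cH_J\subset B_J^0\times\prod_{v\in J}X_v$ be the zero locus of the $\varphi_v(x_v)$.

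\begin{definition}\label{def:dual}
The \textbf{partial dual} $\sD_J\subset D(\cH_J)$ consists of the objects whose pushforward to $B_J\times\prod_{v\in J}X_v$ lies in
$$\cN_J=D(B_J)\boxtimes\big(\boxtimes_{v\in J}\,\cA_0^{v,(\delta_v)}\big).$$
\end{definition}
Thus $\sD_\emptyset$ is the derived category of the zero locus of the system.

\subsection{Base change}
Suppose that each $X_v$ with $v\in J$ has an HP-dual variety $Y_v\to P_v=\PP(\Sym^{\delta_v}V_v^*)$ in degree $\delta_v$. Put $P=\prod_{v\in J}P_v$.

\begin{proposition}\label{prop:bc}
If the $\varphi_v$ vanish nowhere on $B_J^0$, then $\sD_J\simeq D(Z_J)$, where
$$Z_J=B_J^0\times_P\prod_{v\in J}Y_v .$$
\end{proposition}

\begin{proof}
Let $B\subset B_J$ be the open set on which $\varphi:B\to P$ is defined. Let $A\in D(B\times P)$ be the structure algebra of $B^0_J$, embedded by the graph of $\varphi$. For any smooth $G\to P$, the category $D(B_J^0\times_PG)$ is that of $A$-modules in $D(B\times G)$. For $G=\prod Y_v$ we get $D(Z_J)$, and for $G=\prod\cH_{X_v}$ we get $D(\cH_J)$.

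The $P$-linear embedding $D(\prod Y_v)\subset D(\prod\cH_{X_v})$ therefore embeds $D(Z_J)$ in $D(\cH_J)$. Its image consists of the objects whose pushforward to $B\times P\times\prod X_v$ lies in $D(B\times P)\boxtimes(\boxtimes_v\cA_0^{v,(\delta_v)})$. Pushforward along the graph is conservative and respects decompositions coming from $\prod X_v$. So this is the condition defining $\sD_J$.
\end{proof}

For the equation $\tw{x,s}=0$ on $X\times S$ we have $Z_{\{2\}}=X_T$ and $Z_{\{1\}}=Y_S$.

\subsection{Main result}
We first define the multiplicities. For $U\subset R\subset[r]$ and $\ell\in\ZZ_{>0}^R$, consider the following list of vectors in $\ZZ^U$, each with a mass:
\begin{itemize}
\item for each $u\in U$, the $u$-th basis vector, with mass $\ell_u$;
\item for each $e$ with $\emptyset\ne R\cap\supp d_e\subset U$, the vector $-d_e|_U$, with mass $1$.
\end{itemize}
Let $\kappa$ be a small generic perturbation of $-\sum(\text{mass})\cdot(\text{vector})$. Put
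$$\pi(U,R)=\sum_B|\det B|\prod_{b\in B}\operatorname{mass}(b),$$
where $B$ runs over the sublists that are bases of $\RR^U$ and whose cone contains $\kappa$. We set $\pi(\emptyset,R)=1$. We will see that $\pi(U,R)$ does not depend on the perturbation. Define $n_J(R,\ell)$ by induction on $R$ through
\begin{equation}\label{eq:rec}
\sum_{U\subset R}\pi(U,R)\;n_J(R\setminus U,\ell)=\prod_{u\in R\setminus J}\ell_u\prod_{v\in R\cap J}D_v .
\end{equation}
In particular $n_J(\emptyset)=1$. Write $\fa_\ell=\bigotimes_{v\in R}\fa^v_{\ell_v}$.

\begin{theorem}[Pl\"ucker formula for systems]\label{thm:main}
For each $U\subset[r]$ there is a category $\sE_U$, depending only on the subsystem in the variables $U$, such that:
\begin{enumerate}[leftmargin=*]
\item $\sE_\emptyset=D(\operatorname{pt})$, and $\sE_U=0$ if some $u\in U$ occurs in no equation of the subsystem.
\item For every dualizable $J$ the integers $n_J(R,\ell)$ are nonnegative, and $\sD_J$ has a semiorthogonal decomposition consisting of $n_J(R,\ell)$ copies of $\fa_\ell\otimes\sE_{[r]\setminus R}$, for all $R\subset[r]$ and $\ell\in\ZZ_{>0}^R$. The last component is $\sE_{[r]}$.
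\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:min}
Suppose $\prod_{u\notin J}\ell_u\prod_{v\in J}D_v=\pi([r],[r])$ for all $\ell\in\ZZ_{>0}^r$ with $\fa_\ell\ne0$. Then $\sD_J\simeq\sE_{[r]}$, so $\sD_J$ is a semiorthogonal component of every partial dual.
\end{corollary}

\begin{proof}
If $\sE_U\ne0$, then by (1) the vectors defining $\pi(U,[r])$ positively span $\RR^U$, so $\pi(U,[r])>0$. For such $U\ne[r]$, equation \eqref{eq:rec} with $R=[r]$ forces $n_J([r]\setminus U,\ell)=0$.
\end{proof}

The rest of this section proves the theorem.

\subsection{Cones}
We begin with one variety $X$ with a balanced decomposition. For $a\in\cA_0$, let $a\tw n$ be its pullback to $[\Tot\sO_X(-1)/\Gm]$ twisted by the $n$-th character, so that
$$\Hom(a\tw n,b\tw{n'})=\begin{cases}\Hom_X(a(n),b(n'))&n\le n',\\ 0&n>n'.\end{cases}$$
These objects generate the \emph{cone category}
$$\cK=\tw{\ldots,\cA_0\tw n,\cA_0\tw{n+1},\ldots}.$$
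We write $(\gr_nx)\tw n$ for the components of $x\in\cK$, and $x_{\ge n}\to x\to x_{<n}$ for its truncations. The \emph{weights} of $x$ are the $n$ with $\gr_nx\ne0$. The restriction of $x$ to the zero section is $\bigoplus_n(\gr_nx)\tw n$.

The complement of the zero section is $X$. Restriction to it is a functor $j^*:\cK\to D(X)$ with $j^*a\tw n=a(n)$. Call $x$ \emph{torsion} if $j^*x=0$. For torsion $x$ and $b\in\cA_0$ we have
\begin{equation}\label{eq:tors}
\Hom(b\tw n,x)=\Hom_X(b(n),j^*x_{\ge n})=\Hom_X(b(n),j^*x_{<n})[-1].
\end{equation}

Let $\cP_\ell$ be generated by all twists of $\cA_{\ell-1}$. Let $\cT_\ell$ be generated by all twists of the torsion objects with weights in $[-\ell,0]$. Thus
$$\cK=\cP_1\supset\cdots\supset\cP_{m+1}=0,\qquad 0=\cT_0\subset\cT_1\subset\cdots.$$

By \eqref{eq:left}, the categories $\cA_k^\vee$ again form a balanced Lefschetz decomposition. The functor $x\mapsto x^\vee$ is an anti-equivalence between the two cone categories. It reverses weights and matches the categories $\cP_\ell$ and $\cT_\ell$. So every statement below has a \emph{dual} statement.

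\begin{lemma}[Vanishing lemma]\label{lem:cone}
Let $0\le\ell\le m$.
\begin{enumerate}[leftmargin=*]
\item $\Hom(\cP_{\ell+1},\cT_\ell)=0=\Hom(\cT_\ell,\cP_{\ell+1})$.
\item The functor $\gr_0:\cK\to\cA_0$ has a right adjoint $\sigma$, with $\gr_0\sigma=\operatorname{id}$. If $a\in\cA_0\cap\cA_\ell^\perp$, then $\sigma(a)$ is torsion with weights in $[-\ell,0]$.
\item Every torsion object of $\cP_{\ell+1}^\perp$ has a finite filtration with factors $\sigma(a_n)\tw n$, where $a_n\in\cA_0\cap\cA_\ell^\perp$ and $n$ increases from subobjects to quotients. In particular $\cT_m$ contains all torsion objects.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x$ be torsion with weights in $[-\ell,0]$, and let $b\in\cA_\ell$. For $n>0$ we have $\Hom(b\tw n,x)=0$ by weights. For $n\le0$, the weights of $x_{<n}$ lie in $[n-\ell,n-1]$, so the same vanishing follows from \eqref{eq:tors} and \eqref{eq:van}. The second equality is dual.

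(2) Let $a\in\cA_0\cap\cA_\ell^\perp$; for $\ell=m$ this is any object of $\cA_0$. Then $a(\ell)$ is right orthogonal to $\cA_k(k)$ for all $k\ge\ell$. Hence $a$ lies in the span of $\cA_0(-\ell),\dots,\cA_0(-1)$. By \eqref{eq:van} it is left orthogonal to $\cA_k(-k-1)$ for $k\ge\ell$, so \eqref{eq:left} gives
$$a\in\tw{\cA_{\ell-1}(-\ell),\ldots,\cA_0(-1)}.$$
The functor $j^*$ maps $\tw{\cA_{\ell-1}\tw{-\ell},\ldots,\cA_0\tw{-1}}$ equivalently onto this category. Let $\tilde a$ be the lift of $a$. The isomorphism $j^*\tilde a\simeq a$ lifts to a map $\tilde a\to a\tw0$, and we let $\sigma(a)$ be its cone.

This object is torsion, has weights in $[-\ell,0]$, and has $\gr_0\sigma(a)=a$. It receives no maps from $\cA_0\tw n$ for $n>0$. For $n<0$, the components of $\sigma(a)_{<n}$ lie in $\cA_k\tw{-k-1}$ with $1\le n+k+1\le k$. So it receives no maps from $\cA_0\tw n$ either, by \eqref{eq:tors} and \eqref{eq:van}. Therefore $\Hom(x,\sigma(a))\to\Hom(\gr_0x,a)$ is an isomorphism for all generators $x$, and hence for all $x$.

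(3) Let $x\ne0$ be such an object. By \eqref{eq:tors}, $\Hom(\cA_0\tw n,x)\ne0$ for only finitely many $n$. The largest of these is the top weight of $x$. For this $n$, the object $a_n=\gr_nx$ lies in $\cA_\ell^\perp$. Replace $x$ by the fiber of $x\to\sigma(a_n)\tw n$, which is again torsion. This kills the maps from $\cA_0\tw n$ and does not change the maps from the other twists. We conclude by induction.
\end{proof}

For $1\le\ell\le m$ we isolate the piece of length $\ell$ in the \emph{local category}
$$\cL_\ell=\cK/\tw{\cP_{\ell+1},\cT_{\ell-1}}.$$
Let $\cL^{\le n},\cL^{\ge n}\subset\cL_\ell$ be generated by the objects of $\cK$ with weights $\le n$ and $\ge n$ respectively. Let $\bp\subset\cL_\ell$ be generated by $\cA_{\ell-1}\tw0$. Let $\bs\subset\cL_\ell$ be generated by the torsion objects with weights in $[-\ell,0]$.

\begin{lemma}\label{lem:local}
The functors $a\mapsto a\tw0$ and $\sigma$ give equivalences $\fa'_\ell\simeq\bp$ and $\fa_\ell\simeq\bs$. Moreover
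$$\cL^{\le0}=\tw{\cL^{\le-1},\bp}=\tw{\bs,\cL^{\le-1}},\qquad
\cL^{\ge0}=\tw{\bp,\cL^{\ge1}}=\tw{\cL^{\ge1},\bs\tw\ell}.$$
\end{lemma}

\begin{proof}
\emph{Generation.} Clearly $\fa'_\ell$ generates $\bp$. Let $x$ be torsion with weights in $[-\ell,0]$. Then $\gr_0x\in\cA_\ell^\perp$ by Lem.~\ref{lem:cone}(1). The fiber of $x\to\sigma(\gr_0x)$ is torsion with weights in $[-\ell,-1]$, so it vanishes in $\cL_\ell$. The category $\sigma(\cA_0\cap\cA_{\ell-1}^\perp)$ vanishes there too. Hence $\sigma(\fa_\ell)$ generates $\bs$.

Modulo $\cL^{\le-1}$ we have $a\tw0\simeq\sigma(a)$. The left side vanishes for $a\in\cA_\ell$, and the right side vanishes for $a\in\cA_0\cap\cA_{\ell-1}^\perp$. So $\cL^{\le0}$ is generated by $\cL^{\le-1}$ together with either $\bp$ or $\bs$.

\emph{Morphisms.} By Lem.~\ref{lem:cone}(1), morphisms in $\cL_\ell$ out of $\cP_\ell$ can be computed in $\cK/\cP_{\ell+1}$. Likewise, morphisms into $\cT_\ell$ can be computed in $\cK/\cT_{\ell-1}$. Let $y\in\cK$ have weights $\le0$.

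A map $x\to y$ with $x\in\cP_{\ell+1}$ factors through $x_{\le0}\in\cP_{\ell+1}$, which receives no maps from $\fa'_\ell\tw0$. By Lem.~\ref{lem:quot}(1),
$$\Hom_{\cL_\ell}(a\tw0,y)=\Hom(a,\gr_0y)\qquad\text{for }a\in\fa'_\ell .$$

Now suppose also that $\gr_0y\in\cA_{\ell-1}$. By Lem.~\ref{lem:cone}(3), a map $x\to\sigma(a)$ with $x\in\cT_{\ell-1}$ factors through an object built from $\sigma(a_n)\tw n$, with $n\ge0$ and $a_n\in\cA_{\ell-1}^\perp$. Such an object receives no maps from $y$. Hence
$$\Hom_{\cL_\ell}(y,\sigma(a))=\Hom(\gr_0y,a)\qquad\text{for }a\in\fa_\ell .$$
These two formulas give both equivalences and both decompositions of $\cL^{\le0}$. The decompositions of $\cL^{\ge0}$ are dual.
\end{proof}

\subsection{Phases}
Put $I=[r]\sqcup\Omega$. We regard each equation $e$ as a further factor $X_e=\operatorname{pt}$ with $m_e=1$, whose cone is a line with coordinate $z_e$. Let $\chi_v\in\ZZ^r$ be the standard basis, and put $\chi_e=-d_e$.

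A \emph{flat} is a saturated sublattice $\Gamma\subset\ZZ^r$ such that $\Gamma_\RR$ is spanned by some of the $\chi_i$. Put $I_\Gamma=\{i\mid\chi_i\in\Gamma\}$. Let $\mathbb T_\Gamma$ be the torus with character lattice $\Gamma\oplus\ZZ$, and let
$$\fX_\Gamma=\Big[\prod_{i\in I_\Gamma}\Tot\sO_{X_i}(-1)\,\Big/\,\mathbb T_\Gamma\Big],$$
where the fiber coordinates have degrees $\tilde\chi_v=(\chi_v,0)$ and $\tilde\chi_e=(\chi_e,1)$. Consider the sum of $z_eF_e$ over the equations whose variables all lie in $I_\Gamma$. It has degree $(0,1)$, so it defines a map $\fX_\Gamma\to\Theta$.

Let $\cW_\Gamma\subset\Perf(\fX_\Gamma)$ be generated by the objects $(\boxtimes x_i)\tw\alpha$, where $x_i$ lies in the cone category $\cK^i$ of $X_i$ and $\alpha\in\Gamma\oplus\ZZ$. We call these objects \emph{products}. Twisting $x_i$ by $\tw1$ has the same effect as adding $\tilde\chi_i$ to $\alpha$. The K\"unneth formula reads
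\begin{equation}\label{eq:kun}
\Hom\big((\boxtimes x_i)\tw\alpha,(\boxtimes y_i)\tw\beta\big)=\bigoplus_{\sum n_i\tilde\chi_i=\beta-\alpha}\ \bigotimes_i\Hom(x_i,y_i\tw{n_i}).
\end{equation}
Tensor products commute with Verdier quotients. So \eqref{eq:kun} remains true if we divide each $\cK^i$ by a twist-invariant subcategory, and divide $\cW_\Gamma$ by the products having a factor in one of these subcategories.

For $1\le\ell\le m_i$, attach $\cP^i_\ell$ to the interval $[\ell,\infty)$ and $\cT^i_\ell$ to the interval $[1,\ell]$. A \emph{box} $Q\subset\RR^{I_\Gamma}$ is a product of such intervals $Q_i$. Let $\cW(Q)$ be generated by the products whose factors lie in the attached categories. Define
$$\mu:\RR^{I_\Gamma}\to\Gamma_\RR,\qquad \mu(t)=\sum t_i\chi_i.$$

\begin{definition}
For $\theta\in\Gamma_\RR$, let $\cU_\Gamma(\theta)$ be generated by the $\cW(Q)$ with $\theta\notin\mu(Q)$. The \textbf{phase} at $\theta$ is the $\Theta$-linear category $\cM_\Gamma(\theta)=\cW_\Gamma/\cU_\Gamma(\theta)$.
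\end{definition}

A \emph{wall} in $\Gamma_\RR$ is a hyperplane $\{\lambda=c\}$, where $c\in\ZZ$ and $\lambda\in\Gamma^\vee$ is a primitive vector whose kernel is a flat. A point is \emph{generic} if it lies on no wall. Each $\mu(Q)$ is a lattice point plus a sum of lattice segments and rays parallel to the $\chi_i$, and the $\chi_i$ span $\Gamma_\RR$. So $\mu(Q)$ is an intersection of half-spaces bounded by walls. In particular $\cM_\Gamma(\theta)$ is constant on chambers.

For dualizable $J$, choose a generic $\theta_J\in\RR^r$ whose coordinates are very negative on $J$ and very positive off $J$.

\begin{proposition}\label{prop:geo}
We have $\Sg(\cM_{\ZZ^r}(\theta_J))\simeq\sD_J$.
\end{proposition}

\begin{proof}
We claim that $\theta_J\notin\mu(Q)$ exactly when one of the following holds:
\begin{itemize}
\item $Q_u$ is bounded for some $u\in[r]\setminus J$;
\item for some $v\in J$, all $Q_e$ with $e\in\Omega_v$ are bounded.
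\end{itemize}
In these cases the $u$-th or the $v$-th coordinate shows that $\theta_J\notin\mu(Q)$. Otherwise we solve $\mu(t)=\theta_J$ as follows. For each $v\in J$ choose one unbounded $t_e$ with $e\in\Omega_v$, and adjust it to match the $v$-th coordinate. Then adjust the $t_u$ for $u\notin J$.

Linear functions on $V_i$ act nilpotently on torsion objects. So the torsion subcategory of $\cK^i$ is generated by tensor products with the Koszul complex of $0\in V_i$. The category $\cW=\cW_{\ZZ^r}$ is linear over $[(\prod V_v\times\mathbb A^\Omega)/\mathbb T]$. By the claim, $\cU(\theta_J)$ is generated by its tensor products with the Koszul complexes of the loci $\{x_u=0\}$ and $\{z_e=0\text{ for all }e\in\Omega_v\}$. Let $\fX_J\subset\fX_{\ZZ^r}$ be the complement of these loci. By the localization theorem for perfect complexes, $\cM(\theta_J)$ is the subcategory of $\Perf(\fX_J)$ generated by $\cW$.

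Put $M=B_J\times\prod_{v\in J}X_v$. Then $\cH_J\subset M$ is the zero locus of a section of a sum of line bundles. Let $\fV\to\Theta$ be the corresponding stack of Prop.~\ref{prop:kn}. Write $\xi_v$ for the fiber coordinate of $\sO_{X_v}(-1)$. The monomials $z_e\xi_v^{\delta_v}$, for $v\in J$ and $e\in\Omega_v$, and the remaining $z_e$ define a map $g:\fX_J\to\fV$ over $\Theta$. It is the root stack of order $\delta_v$ along each divisor $\{\xi_v=0\}$.

The twists of $\cA_0^u$ generate $D(X_u)$. Hence $\cM(\theta_J)$ is generated by the objects
$$(b\boxtimes(\boxtimes_{v\in J}a_v))\tw{\textstyle\sum j_v\chi_v,\ n},\qquad b\in D(B_J),\ a_v\in\cA^v_0,\ 0\le j_v<\delta_v .$$
If all $\delta_v=1$, then $g$ is an isomorphism and $\cM(\theta_J)=\fV(\cN_J)$.

In general, $g_*$ sends these objects to $\pi^*(b\boxtimes(\boxtimes a_v(j_v)))\tw n$, which generate $\fV(\cN_J)$. We compare morphisms relative to $B_J$, inside those over the locus where all $\xi_v\ne0$. The $v$-th factor contributes a sum of terms $\Hom(a_v,a'_v(j'_v-j_v+\delta_vk))$. On $\fX_J$ the sum is over $j'_v-j_v+\delta_vk\ge0$, and on $\fV$ it is over $k\ge0$. The only possible extra term has $k=0$ and $j'_v<j_v$, and it vanishes because $\cA^v_0=\cA^v_{\delta_v-1}$. So $g_*$ is a $\Theta$-linear equivalence $\cM(\theta_J)\simeq\fV(\cN_J)$. Now apply Prop.~\ref{prop:kn}.
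\end{proof}

\subsection{Wall-crossing}
Fix a flat $\Gamma$ and a point $\theta_0$ lying on exactly one wall $\{\lambda=c\}$, with $c\ge0$. Let $\theta_\pm$ be nearby generic points with $\lambda(\theta_-)<c<\lambda(\theta_+)$. Extend $\lambda$ by zero to $\Gamma\oplus\ZZ$, and put $\lambda_i=\lambda(\chi_i)$ and $\Gamma'=\Gamma\cap\ker\lambda$. Split $I_\Gamma=I^+\sqcup I^-\sqcup I^0$ according to the sign of $\lambda_i$, so that $I^0=I_{\Gamma'}$. Let
$$L=\Big\{\ell=(\ell_i)_{i\in I^+\cup I^-}\ \Big|\ 1\le\ell_i\le m_i,\ \sum\ell_i\lambda_i=c\Big\},\qquad \theta_\ell=\theta_0-\sum\ell_i\chi_i\in\Gamma'_\RR .$$
Each $\theta_\ell$ is generic. Indeed, a wall of $\Gamma'$ through $\theta_\ell$, together with a vector $\chi_i\notin\Gamma'$, would give a second wall through $\theta_0$.

\begin{proposition}\label{prop:wall}
There is a $\Theta$-linear semiorthogonal decomposition of $\cM_\Gamma(\theta_+)$ consisting of $c$ copies of $\fa_\ell\otimes\cM_{\Gamma'}(\theta_\ell)$ for each $\ell\in L$, followed by $\cM_\Gamma(\theta_-)$.
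\end{proposition}

\begin{proof}
We omit the subscript $\Gamma$. All subcategories below are stable under the twist by $(0,\pm1)$, hence $\Theta$-linear.

\medskip\noindent\textbf{Step 1.} \emph{Reduction to a single $\ell$.}
For $\ell\in L$, let $Q^+_\ell$ be the box with sides $[\ell_i,\infty)$ on $I^+$, $[1,\ell_i]$ on $I^-$, and $[1,\infty)$ on $I^0$. Define $Q^-_\ell$ by exchanging $I^+$ and $I^-$. Put $\cS^\pm_\ell=\cW(Q_\ell^\pm)$. On $Q^\pm_\ell$ we have
\begin{equation}\label{eq:sign}
\pm(\lambda\mu(t)-c)\ge0,\quad\text{with equality only if }t_i=\ell_i\text{ for all }i\notin I^0.
\end{equation}

We claim that $\cU(\theta_\pm)$ is generated by $\cU(\theta_0)$ and the $\cS^\mp_\ell$. It contains them, by \eqref{eq:sign} and because the finitely many $\mu(Q)$ are closed. Conversely, suppose $\mu(Q)$ contains $\theta_0$ but not $\theta_+$. Since $\mu(Q)$ is cut out by walls, the maximum of $\lambda\mu$ on $Q$ is $c$. The coordinates off $I^0$ of a point where it is attained form some $\ell\in L$, and then $\cW(Q)\subset\cS^-_\ell$. The case of $\theta_-$ is the same.

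We can thus pass from $\theta_+$ to $\theta_-$ by replacing $\cS^-_\ell$ with $\cS^+_\ell$, one $\ell$ at a time. Fix $\ell$ and write $\cS^\pm=\cS^\pm_\ell$. Let $\cN$ be generated by the products having a factor $x_i$, with $i\notin I^0$, in $\cP^i_{\ell_i+1}$ or in $\cT^i_{\ell_i-1}$. If $\ell'\in L$ differs from $\ell$, the numbers $\lambda_i(\ell'_i-\ell_i)$ take both signs. Hence both $\cS^\pm_{\ell'}$ lie in $\cN$.

So let $\cU$ be generated by $\cU(\theta_0)$ and some twist-invariant subcategory of $\cN$, and put $\cM=\cW/\cU$. It suffices to prove that
\begin{equation}\label{eq:goal}
\cM/\cS^-=\tw{\,c\text{ copies of }\fa_\ell\otimes\cM_{\Gamma'}(\theta_\ell),\ \cM/\cS^+}.
\end{equation}

\medskip\noindent\textbf{Step 2.} \emph{Decompositions of $\cW/\cN$.}
In $\cW/\cN$ the factors with $i\notin I^0$ are the local categories of Lem.~\ref{lem:local}. We define four families of subcategories. Each is generated by the products $(\boxtimes x_i)\tw\alpha$ satisfying the conditions in its row, with arbitrary factors on $I^0$:
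$$\begin{array}{c|ccc}
 & i\in I^+ & i\in I^- & \lambda(\alpha)\\ \hline
\cS^+_n & \bp & \bs & =n\\
\cS^-_n & \bs & \bp & =n\\
\cG_n & \cL^{\le0} & \cL^{\ge0} & \le n\\
\cG^n & \cL^{\ge0} & \cL^{\le0} & \ge n
\end{array}$$
The $\cS^\pm_n$ generate the image of $\cS^\pm$. Each of the families $\cG_n$ and $\cG^n$ exhausts $\cW/\cN$. Put $\eta_\pm=\sum_{i\in I^\pm}\ell_i|\lambda_i|$, so that $c=\eta_+-\eta_-$. We claim that
\begin{equation}\label{eq:G}
\cG_n=\tw{\cG_{n-1},\cS^+_{n-\eta_-}}=\tw{\cS^-_n,\cG_{n-1}},\qquad
\cG^n=\tw{\cS^+_n,\cG^{n+1}}=\tw{\cG^{n+1},\cS^-_{n+\eta_+}}.
\end{equation}

Consider the first equality. Decompose the factors of a generator of $\cG_n$ by $\tw{\cL^{\le-1},\bp}$ on $I^+$, and by $\tw{\cL^{\ge1},\bs\tw{\ell_i}}$ on $I^-$. Every resulting term lies in $\cG_{n-1}$, except possibly the one with all factors in $\bp$ and $\bs\tw{\ell_i}$ and with $\lambda(\alpha)=n$. Such terms generate $\cS^+_{n-\eta_-}$. Now apply \eqref{eq:kun} to morphisms from such a term to a generator $(\boxtimes y_i)\tw\beta$ of $\cG_{n-1}$. By Lem.~\ref{lem:local}, a nonzero summand has $n_i\ge0$ on $I^+$ and $n_i\le0$ on $I^-$. This gives $\lambda(\beta-\alpha)\ge0$, a contradiction. The other three equalities follow in the same way from the other decompositions in Lem.~\ref{lem:local}.

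Iterating \eqref{eq:G}, we obtain for all $n$
\begin{equation}\label{eq:four}
\cW/\cN=\tw{\cG_n,\cS^+_{>n-\eta_-}}=\tw{\cS^-_{>n},\cG_n}=\tw{\cS^+_{<n},\cG^n}=\tw{\cG^n,\cS^-_{<n+\eta_+}}.
\end{equation}
The argument never changes the factors on $I^0$. So the components of a product are built from products having the same factors on $I^0$.

\medskip\noindent\textbf{Step 3.} \emph{There is a $\Theta$-linear equivalence $\cS_n^+\simeq\fa_\ell\otimes\cW_{\Gamma'}$.}
Let $\widetilde\cS_n\subset\cW$ be generated by the products with $\lambda(\alpha)=n$, with factors in $\fa'_{\ell_i}\tw0$ on $I^+$, and with factors in $\sigma(\fa_{\ell_i})$ on $I^-$. For two such products, a nonzero summand of \eqref{eq:kun} has $\lambda_in_i\ge0$ for all $i$. Since $\sum\lambda_in_i=0$, this forces $n_i=0$ off $I^0$. The same holds in $\cW/\cN$. So $\widetilde\cS_n\simeq\cS^+_n$ by Lem.~\ref{lem:local}.

Now restrict objects of $\widetilde\cS_n$ to the zero sections of the factors off $I^0$, and take the part of $\lambda$-weight $n$. This applies $\gr_0$ to each of those factors. By the same computation, and after a twist by a character of $\lambda$-weight $-n$, it is an equivalence onto $\fa_\ell\otimes\cW_{\Gamma'}$. It is $\Theta$-linear, because the function $\sum z_eF_e$ on $\fX_\Gamma$ restricts to the one on $\fX_{\Gamma'}$.

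\medskip\noindent\textbf{Step 4.} \emph{Excision.}
Let $\cS$ be one of $\cS^\pm$. It is defined by subcategories $\cS^i\subset\cK^i$. For $i\notin I^0$, let $\cS^i_\circ$ be the next smaller member of the same chain: it is $\cP^i_{\ell_i+1}$ if $\cS^i=\cP^i_{\ell_i}$, and $\cT^i_{\ell_i-1}$ if $\cS^i=\cT^i_{\ell_i}$. Let $\cS_\circ\subset\cS$ be generated by those generators of $\cS$ that have a factor in some $\cS^i_\circ$. Then $\cS_\circ\subset\cN$, and $\cS_\circ\subset\cU(\theta_0)$ by \eqref{eq:sign}.

We claim that $\cS$ and $\cN$ are completely orthogonal in $\cW/\cS_\circ$. Let $x$ be a generator of $\cN$, with distinguished factor $x_k$. If $x_k$ belongs to the chain opposite to that of $\cS^k$, then $x$ is orthogonal to $\cS$ on both sides already in $\cW$, by Lem.~\ref{lem:cone}(1). This persists in the quotient.

Otherwise $x_k\in\cS^k_\circ$. By \eqref{eq:kun} we have $R_\cS x=(\boxtimes R_{\cS^i}x_i)\tw\alpha$. The $k$-th factor here is $x_k$, so $R_\cS x\in\Ind\cS_\circ$ and $R_\cS x=R_{\cS_\circ}x$. By \eqref{eq:quot}, $\Hom(\cS,x)=0$ in $\cW/\cS_\circ$. The same argument in the opposite categories gives $\Hom(x,\cS)=0$. This proves the claim.

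Consequently $\cW/\cS_\circ\to\cW/\cN$ does not change morphisms to or from objects of $\cS$. So the two decompositions in \eqref{eq:four} that involve $\cS$ lift to $\cW/\cS_\circ$. The components inside $\cS$ are unchanged, and $\cG_n$ and $\cG^n$ are replaced by their preimages.

\medskip\noindent\textbf{Step 5.} \emph{Descent to $\cM$.}
We check that the components in $\cS^\pm_n$ of a generator $x$ of $\cU$ lie in the image of $\cU$. They vanish if $x\in\cN$. Otherwise $x$ is a product in $\cW(Q)$, for a box with $\theta_0\notin\mu(Q)$ and with $\ell_i\in Q_i$ for all $i\notin I^0$. Put $Q^0=\prod_{i\in I^0}Q_i$. Then $\theta_\ell\notin\mu(Q^0)$.

By the last remark of Step 2, the components of $x$ come from the box obtained from $Q^\pm_\ell$ by replacing its $I^0$-part with $Q^0$. By \eqref{eq:sign}, the image of this box misses $\theta_0$ whenever $\theta_\ell\notin\mu(Q^0)$. So the components lie in the image of $\cU$. In terms of Step 3, this also shows that the image of $\cU$ meets $\cS^+_n$ exactly in $\fa_\ell\otimes\cU_{\Gamma'}(\theta_\ell)$.

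By Lem.~\ref{lem:quot}(2), all four decompositions \eqref{eq:four} hold in $\cM$. Here $\cG_n$ and $\cG^n$ denote the images in $\cM$ of their preimages in $\cW$, and
$$\cS^+_n\simeq\fa_\ell\otimes\cM_{\Gamma'}(\theta_\ell).$$

\medskip\noindent\textbf{Final step.}
Work in $\cM$. We have $\cM=\tw{\cS^-_{>0},\cG_0}$. The subcategory $\cS^-_{\le0}$ is contained in $\cG_0$, and $\cM=\tw{\cG^{1-\eta_+},\cS^-_{\le0}}$. Therefore
$$\cM/\cS^-\simeq\cG_0/\cS^-_{\le0}\simeq\cG_0\cap\cG^{1-\eta_+}.$$
In the same way
$$\cM/\cS^+\simeq\cG_0/\cS^+_{\le-\eta_-}\simeq\cG_0\cap\cG^{1-\eta_-}.$$
Finally,
$$\cG^{1-\eta_+}=\tw{\cS^+_{1-\eta_+},\ldots,\cS^+_{-\eta_-},\cG^{1-\eta_-}},$$
and the first $c$ components lie in $\cG_0$. Intersecting with $\cG_0$ gives \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Thm.~\ref{thm:main}}
In each flat, let $\varepsilon$ denote a sufficiently small generic point. Two such points are joined by a path that meets only walls with $c=0$. So $\cM_\Gamma(\varepsilon)$ is well defined up to equivalence, by Prop.~\ref{prop:wall}. Set
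$$\sE_U=\Sg(\cM_{\ZZ^U}(\varepsilon)).$$
This depends only on the subsystem in the variables $U$. By Prop.~\ref{prop:kn} with $M=\operatorname{pt}$ and $\cV=0$, we have $\sE_\emptyset=D(\operatorname{pt})$.

The phase $\cM_\Gamma(\varepsilon)$ is zero unless
\begin{equation}\label{eq:nonzero}
\varepsilon=\sum_{i\in I_\Gamma}t_i\chi_i\quad\text{for some }t_i\ge1.
\end{equation}
Look at the $v$-th coordinate of \eqref{eq:nonzero}. It shows that $v\in I_\Gamma$ if and only if $v$ occurs in some equation $e\in I_\Gamma$. This proves (1). It also shows that only flats of the form $\ZZ^U$ can satisfy \eqref{eq:nonzero}.

\medskip\noindent\textbf{Decomposition.}
Join a generic $\theta\in\Gamma_\RR$ to $\varepsilon$ by a segment. After moving $\theta$ within its chamber, the segment meets the walls one at a time. Orient each of them so that $\lambda(\theta)>c>\lambda(\varepsilon)$. Since $\lambda(\varepsilon)>-1$, we have $c\ge0$, and Prop.~\ref{prop:wall} applies at every crossing. Repeat the procedure for each phase $\cM_{\Gamma'}(\theta_\ell)$ that appears.

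By induction on the rank, $\cM_\Gamma(\theta)$ is decomposed into categories $\fa_\ell\otimes\cM_\Delta(\varepsilon)$, where $\Delta\subset\Gamma$ is a flat and $\ell$ is indexed by $I_\Gamma\setminus I_\Delta$. The flat $\Delta=\Gamma$ occurs once, in the last place. Take $\theta=\theta_J$ and apply $\Sg$. By Lem.~\ref{lem:sg} and Prop.~\ref{prop:geo} we obtain (2), apart from the values of the multiplicities.

\medskip\noindent\textbf{Multiplicities.}
Fix positive integers $\ell_i$, with $\ell_e=1$ for the equations. Let $N(\Gamma,\theta,\Delta)\ge0$ count the copies of $\fa_\ell\otimes\cM_\Delta(\varepsilon)$ produced above. It equals $1$ if $\Delta=\Gamma$. Otherwise it is the sum of $c\cdot N(\Gamma',\theta_\ell,\Delta)$ over the walls crossed that satisfy $\Gamma'\supset\Delta$ and $c=\sum\ell_i\lambda_i$.

This count makes sense for any list of nonzero vectors spanning $\Gamma_\RR$. Only walls parallel to $\Delta$ enter, and these are the preimages of the walls for the list of nonzero images of the $\chi_i$ in $\Gamma/\Delta$. Segments project to segments, and small points to small points. Hence, for the projected choices,
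\begin{equation}\label{eq:proj}
N(\Gamma,\theta,\Delta)=N(\Gamma/\Delta,\bar\theta,0).
\end{equation}

Next put
$$\vol_\Gamma(\theta)=\sum_B|\det B|\prod_{i\in B}\ell_i .$$
The sum is over the subsets $B\subset I_\Gamma$ that index a basis of $\Gamma_\RR$ whose cone contains $\theta-\sum_{I_\Gamma}\ell_i\chi_i$. Determinants are taken in $\Gamma$.

This function can jump at a wall only if $c=\sum\ell_i\lambda_i$. The bases responsible for the jump are $B'\cup\{i\}$, where $B'$ is counted by $\vol_{\Gamma'}(\theta_\ell)$ and $\lambda_i\ne0$. Such a basis is counted on the side given by the sign of $\lambda_i$, and its determinant is $\pm\lambda_i\det B'$. Therefore
$$\vol_\Gamma(\theta_+)-\vol_\Gamma(\theta_-)=c\cdot\vol_{\Gamma'}(\theta_\ell).$$
It follows that $\vol_\Delta(\varepsilon)$ is independent of $\varepsilon$, and that
\begin{equation}\label{eq:vol}
\vol_\Gamma(\theta)=\sum_\Delta N(\Gamma,\theta,\Delta)\,\vol_\Delta(\varepsilon).
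\end{equation}

Apply \eqref{eq:vol} to the projected list in $\ZZ^R=\ZZ^r/\ZZ^{[r]\setminus R}$ and to the point $\bar\theta_J$. A basis counted on the left consists of the $\chi_u$ with $u\in R\setminus J$, and of one equation from $\Omega_v$ for each $v\in R\cap J$. Every such choice is counted, with determinant $\pm\prod\delta_v$. So the left side equals the right side of \eqref{eq:rec}.

On the right, $\vol_\Delta(\varepsilon)\ne0$ implies \eqref{eq:nonzero}. Hence $\Delta=\ZZ^U$ for some $U\subset R$, and then $\vol_\Delta(\varepsilon)=\pi(U,R)$. By \eqref{eq:proj} and induction on $|R|$, we get $N(\ZZ^R,\bar\theta_J,0)=n_J(R,\ell)$ for all choices of segments. By \eqref{eq:proj} again, this is the multiplicity of $\fa_\ell\otimes\sE_{[r]\setminus R}$ in $\sD_J$. \qed

\section{Applications}

\subsection{One equation}
Let $F$ have multidegree $(d_1,\ldots,d_r)$ with all $d_v>0$. For $\ell\in\ZZ^r_{>0}$ put
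$$\nu(\ell)=\min(1,d_1/\ell_1,\ldots,d_r/\ell_r).$$

\begin{corollary}\label{cor:one}
The category $\sD_\emptyset$ of the hypersurface and the categories $\sD_{\{j\}}$, for dualizable $\{j\}$, have a common component $\sE$. Its complement consists of copies of the $\fa_\ell$. Their number is
$$\ell_1\cdots\ell_r\,(1-\nu(\ell))\ \text{ in }\sD_\emptyset,\qquad
\ell_1\cdots\ell_r\,(d_j/\ell_j-\nu(\ell))\ \text{ in }\sD_{\{j\}}.$$
\end{corollary}

\begin{proof}
For $\emptyset\ne U\ne[r]$, both $\sE_U$ and $\pi(U,[r])$ vanish. The vectors $\chi_1,\dots,\chi_r,-d$ span a complete fan. The point $d-\ell$ lies in the positive orthant if all $d_v\ge\ell_v$. Otherwise it lies in the cone omitting $\chi_j$, where $d_j/\ell_j$ is minimal. In either case $\pi([r],[r])=\ell_1\cdots\ell_r\,\nu(\ell)$.
\end{proof}

For $r=2$ and $d=(1,1)$, the category $\fa^1_{\ell_1}\otimes\fa^2_{\ell_2}$ occurs $\max(\ell_1-\ell_2,0)$ times in $D(X_T)$ and $\max(\ell_2-\ell_1,0)$ times in $D(Y_S)$. These are the pieces of the ambient parts in \cite{JLX}.

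For a multilinear form in any number of variables, suppose the $Z_{\{j\}}$ of Prop.~\ref{prop:bc} are smooth. Taking Euler characteristics of Hochschild homology shows that
$$\chi(Z_{\{j\}})-\chi(\cA^j_0)\prod_{v\ne j}\chi(X_v)$$
is independent of $j$. Since $\chi(X_j)+\chi(Y_j)=\dim V_j\cdot\chi(\cA^j_0)$, the case of a perfect pairing is the numerical Pl\"ucker formula of \cite{JLX}.

\begin{example}\label{ex:22}
Take a form of bidegree $(2,2)$ on $\Gr(2,5)\times\Gr(2,5)$. Both decompositions are rectangular of length $5$, so Cor.~\ref{cor:one} gives an equivalence $\sD_{\{1\}}\simeq\sD_{\{2\}}$. If the form is nondegenerate, one can instead apply the theorem of \cite{JLX,KP} to the polarization $\sO(2)$. The pieces then have lengths $3$ and $2$, and that theorem identifies only the complements of four exceptional objects on each side.
\end{example}

\subsection{Planes meeting several varieties}\label{sec:planes}
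Let $X_1,\dots,X_p\to\PP V$ and $S_1,\dots,S_q\to\PP V^*$ have balanced decompositions, with HP-dual varieties $Y_i$ and $T_j$. Consider the $pq$ equations $\tw{x_i,s_j}=0$. Assume that any points $x_1,\dots,x_p$ have linearly independent images, and likewise any $s_1,\dots,s_q$. By Prop.~\ref{prop:bc}, dualizing all the $S_j$, or all the $X_i$, gives
\begin{align*}
Z&=\{(x_1,\dots,x_p,t_1,\dots,t_q)\mid\text{each }t_j\in T_j\text{ lies over the span of }x_1,\dots,x_p\},\\
Z'&=\{(s_1,\dots,s_q,y_1,\dots,y_p)\mid\text{each }y_i\in Y_i\text{ lies over the span of }s_1,\dots,s_q\}.
\end{align*}
Thus $Z$ parametrizes $(p-1)$-planes meeting $p+q$ varieties, and $Z'$ parametrizes $(q-1)$-planes meeting their duals. By Thm.~\ref{thm:main}, $D(Z)$ and $D(Z')$ have the same primitive part $\sE$. The case $p=q=1$ is that of $X_T$ and $Y_S$. Without the independence assumption, the statement holds for the categories of Def.~\ref{def:dual}. We work out the first case in which the graph of equations has a cycle.

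\begin{corollary}[Lines meeting four varieties]
Let $p=q=2$, and suppose that all four decompositions are rectangular of the same length $\ell\ge2$. Write $\cA^i\subset D(X_i)$ and $\cC^j\subset D(S_j)$ for their first components. The complement of $\sE$ in $D(Z)$ consists of $\ell-2$ copies of each of
$$\cA^1\otimes D(X_2\times_{\PP V}T_1\times_{\PP V}T_2),\qquad \cA^2\otimes D(X_1\times_{\PP V}T_1\times_{\PP V}T_2).$$
Its complement in $D(Z')$ consists of $\ell-2$ copies of each of
$$\cC^1\otimes D(S_2\times_{\PP V^*}Y_1\times_{\PP V^*}Y_2),\qquad \cC^2\otimes D(S_1\times_{\PP V^*}Y_1\times_{\PP V^*}Y_2).$$
In particular, $D(Z)\simeq D(Z')$ if these four triple intersections are empty.
\end{corollary}

\begin{proof}
The graph of equations is a square, and all $D_v=2$. By symmetry it suffices to treat $J=\{S_1,S_2\}$. Both $\sE_U$ and $\pi(U,[4])$ vanish if $U$ is a single vertex or a pair of opposite vertices.

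For $R$ a single vertex, \eqref{eq:rec} gives $n_J=\ell-2$ off $J$ and $n_J=0$ on $J$. For $R$ an edge, $\pi(U,R)=1$ for each vertex $U$ of $R$, and $\pi(R,R)=\ell+2$. So $n_J(R)=2\ell-(\ell-2)-(\ell+2)=0$.

For $R=[4]$, a path $U$ with three vertices has $\pi(U,R)=\ell$. The bases counted by $\pi(R,R)$ are the two perfect matchings with one vertex chosen on each edge, and the four spanning trees with one vertex chosen. Perturbing in a direction close to $\sum_{u\notin J}\chi_u$, we find exactly one admissible choice for each. So $\pi(R,R)=2\ell^2+4\ell$, and
$$n_J([4])=4\ell^2-2\ell(\ell-2)-(2\ell^2+4\ell)=0.$$

Finally, Cor.~\ref{cor:min} applies to the subsystem $U=\{S_1,X_i,S_2\}$, since both sides of its condition equal $\ell$. It gives $\sE_U\simeq D(X_i\times_{\PP V}T_1\times_{\PP V}T_2)$.
\end{proof}

\end{document}
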